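\documentclass[a4paper,10pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\numberwithin{equation}{section}
\theoremstyle{definition}
\newtheorem{definition}{Definition}[section]
\newtheorem{proposition}[definition]{Proposition}
\newtheorem{lemma}[definition]{Lemma}
\newtheorem{theorem}[definition]{Theorem}
\newtheorem{remark}[definition]{Remark}
\newcommand{\CM}{\operatorname{CM.reg}}

\title[Noether's Finiteness Theorem and Regular Domains]{Noether's Finiteness Theorem and Non-commutative Regular Domains}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Let $k$ be a field and $G$ a finite group. We prove that the fixed ring $R^G$ is finitely generated for every action of $G$ on an affine Noetherian $k$-domain $R$ of finite global dimension if and only if $|G|$ is invertible in $k$. The same holds with ``Noetherian'' in place of ``finitely generated''. This is a converse to a theorem of Montgomery and Small. We also show that both properties can fail for a group of outer automorphisms of a simple affine Noetherian algebra. For connected graded domains, we show that the Hilbert series and the Castelnuovo-Mumford regularity do not bound the degrees of the generating invariants of a group of order $p$.
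\end{abstract}

\maketitle

\section{Introduction}

An algebra over a field $k$ is called affine if it is finitely generated. Let a finite group $G$ act on an affine algebra $R$. When $R$ is commutative, Noether \cite{No} proved that the fixed ring $R^G$ is affine and that $R$ is a finitely generated $R^G$-module. Her theorem includes the modular case, in which the characteristic of $k$ divides $|G|$. For polynomial algebras, Symonds \cite{Sy} made the modular case effective by means of Castelnuovo-Mumford regularity: the invariants of a linear action are generated in degrees bounded in terms of $|G|$ and the number of variables.

The non-commutative theory is well developed in the non-modular case. Montgomery and Small \cite{MS} proved that $R^G$ is affine if $R$ is affine Noetherian and $|G|$ is invertible in $k$ (Theorem \ref{ms}). Kirkman, Won and Zhang \cite{KWZ} used the non-commutative Castelnuovo-Mumford regularity of J{\o}rgensen \cite{Jo} to bound the degrees of the invariants of semisimple Hopf actions on AS-regular algebras. In the modular case some hypothesis on $R$ is necessary. Montgomery and Small gave an affine Noetherian counterexample, but it has zero divisors. Nagarajan \cite{Na} gave a commutative regular domain with a non-Noetherian fixed ring, but it is not affine. This leaves the question whether Noether's theorem holds for the non-commutative counterparts of smooth affine varieties, that is, for affine Noetherian domains of finite global dimension. We know of no earlier answer. Our main result (Theorem \ref{main}) answers it for every field and every finite group.

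\medskip
\noindent{\bf Theorem.} Let $G$ be a finite group whose order is divisible by the characteristic of $k$. Then $G$ acts faithfully on an affine Noetherian $k$-domain $R$ of finite global dimension in such a way that $R^G$ is not affine, $R^G$ does not satisfy the ascending chain condition on two-sided ideals, and $R$ is not finitely generated over $R^G$ on either side.
\medskip

The obstruction comes from $2\times2$ matrices over a skew Laurent ring. The centralizer of suitable unipotent matrices there is an extension of a commutative ring by an infinitely generated ideal of square zero. A domain has no non-trivial unipotent elements, so this cannot be used directly. Instead we take a domain $S$ which splits into matrices modulo a central element $v$, and conjugate it near $v=0$ by an element with a pole along $v=0$. The new domain $R$ is Morita equivalent to $S$, and an element of order $p$ acts on a factor ring of $R$ as conjugation by a unipotent matrix.

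We first apply the obstruction in an easier setting. Combining it with the kind of action on a quantum torus used by Zalesskii and Neroslavskii \cite{ZN}, we show that simplicity does not restore Noether's theorem either (Theorem \ref{simple}).

\medskip
\noindent{\bf Theorem.} Suppose that $k$ has characteristic $p$ and is not algebraic over $\mathbb F_p$. Then $(\mathbb Z/p)^3$ acts by outer automorphisms on a simple affine Noetherian $k$-algebra of finite global dimension, with a fixed ring which is neither affine nor Noetherian.
\medskip

We also show that there is no bound of Symonds' type for connected graded domains (Theorem \ref{graded}).

\medskip
\noindent{\bf Theorem.} Suppose that $k$ has characteristic $p$. There are Noetherian connected graded domains $A_q$, $q\in k^\times$, each with a balanced dualizing complex and a graded automorphism $g$ of order $p$, such that the Hilbert series of $A_q$ does not depend on $q$ and $\CM A_q\le p+1$. If $q^2$ has finite order $\ell\geq2$, then $A_q^g$ needs a generator of degree $2\ell-2$. If $q$ is not a root of unity, then $A_q^g$ is not affine.

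\section{Notations and Preliminaries}

All algebras and automorphisms are over a field $k$. Noetherian means left and right Noetherian. If $\sigma$ is an automorphism of a ring $T$, then $T[y^{\pm1};\sigma]$ is the skew Laurent extension, with $yh=\sigma(h)y$ for $h\in T$. Each of the following properties passes from $T$ to $T[y^{\pm1};\sigma]$: being a domain, being Noetherian, and having finite global dimension \cite[1.4.5, 7.5.3]{MR}. The last two are Morita invariant.

\begin{theorem}\label{ms}
Let a finite group $G$ act on an affine Noetherian algebra $R$. If $|G|$ is invertible in $k$, then $R^G$ is affine and Noetherian.
\end{theorem}

\begin{proof}
That $R^G$ is affine is the theorem of \cite{MS}. Averaging over $G$ shows that $R^G$ is a direct summand of $R$ as an $R^G$-bimodule, so $R^G$ is Noetherian.
\end{proof}

Let $K$ be a commutative domain over $k$, and let $e=e_{12}\in M_2(K)$. Let $\sigma$ be an automorphism of $M_2(K)$ with $\sigma(e)\in K^\times e$. Note that $\sigma$ preserves the centre $K$. Put
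\begin{equation}\label{BE}
B=M_2(K)[y^{\pm1};\sigma],\qquad N=\bigoplus_{j\in\mathbb Z}Key^j,\qquad E=K\oplus N.
\end{equation}
Then $E$ is a subalgebra of $B$, and $N$ is an ideal of $E$ with $N^2=0$.

\begin{lemma}\label{bad}
The algebra $E$ is not affine and does not satisfy the ascending chain condition on two-sided ideals. Moreover, $B$ is not finitely generated as a left or right $E$-module.
\end{lemma}

\begin{proof}
The subspaces $N_m=\bigoplus_{|j|\le m}Key^j$ form a strictly ascending chain of ideals of $E$. Every finite subset of $E$ lies in one of the proper subalgebras $K\oplus N_m$.

The right $E$-module $B/BN=\bigoplus_j\bigl(M_2(K)/M_2(K)e\bigr)y^j$ is non-zero in every $y$-degree. The ring $E$ acts on it through $K$, which preserves the $y$-degree. So it is not finitely generated. The same argument applies to the left module $B/NB$.
\end{proof}

\begin{lemma}\label{centralizer}
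Let $X\in M_2(K)$.

(1) If $Xe=eX$, then $X\in K+Ke$.

(2) Suppose that $\alpha_iXe=\beta_ieX$ for $i=1,2$, where $\alpha_i,\beta_i\in K$ and $\alpha_1\beta_2\ne\alpha_2\beta_1$. Then $X\in Ke$.
\end{lemma}

\begin{proof}
If $X=(X_{ij})$, then
$$Xe=\begin{pmatrix}0&X_{11}\\0&X_{21}\end{pmatrix},\qquad eX=\begin{pmatrix}X_{21}&X_{22}\\0&0\end{pmatrix}.$$
This gives (1). In (2) the hypothesis forces $Xe=eX=0$, because $K$ is a domain. Hence $X_{11}=X_{21}=X_{22}=0$.
\end{proof}

The rest of this section is used only in Section 4. Let $A$ be a Noetherian connected graded algebra, let $\mathfrak m=A_{\geq1}$, and let
$$\mathrm H^i_{\mathfrak m}(M)=\varinjlim_n\underline{\mathrm{Ext}}^i_A(A/A_{\geq n},M)$$
be the local cohomology of a graded $A$-module $M$.

\begin{definition}[\cite{Jo}]
The Castelnuovo-Mumford regularity of $M$ is
$$\CM M=\sup\{i+j\mid \mathrm H^i_{\mathfrak m}(M)_j\ne0\}.$$
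\end{definition}

\begin{theorem}\label{lc}
Let $A$ be a Noetherian connected graded algebra.

(1) Let $A\to A'$ be a homomorphism of connected graded algebras such that $A'$ is finitely generated over $A$ on both sides. Then the local cohomology of a graded $A'$-module is the same over $A$ and over $A'$.

(2) $A$ has a balanced dualizing complex if and only if there is an integer $c$ with the following property. For every finitely generated graded left or right module $M$, each $\mathrm H^i_{\mathfrak m}(M)$ vanishes in large degrees, and $\mathrm H^i_{\mathfrak m}(M)=0$ for $i>c$.
\end{theorem}

\begin{proof}
For (1), see \cite[Lemma 8.2, Theorem 8.3]{AZ}. For (2), see \cite[Theorem 6.3]{VdB} together with \cite[Corollary 3.6]{AZ}.
\end{proof}

\section{Outer actions on simple algebras}

In this section $k$ has characteristic $p$, and $q\in k^\times$ is not a root of unity. Take $K=k[t^{\pm1}]$ in \eqref{BE}, and let $\sigma$ fix the matrix units and send $t$ to $qt$. Let $G\cong(\mathbb Z/p)^3$ be the additive group of polynomials of degree at most $2$ in $\mathbb F_p[t]$. Let $\lambda\in G$ act on $B$ as conjugation by $1+\lambda e$. This is a group action, since $e^2=0$.

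\begin{lemma}\label{traces}
(1) If $H\le G$ has index at most $p$, then $B^H=E$.

(2) If $H$ is a proper subgroup of $G$ and $h\in B^H$, then $\sum_{\gamma\in G/H}\gamma(h)=0$.
\end{lemma}

\begin{proof}
(1) Every element of $E$ commutes with $Ke$, so $E\subseteq B^H$. Conversely, choose $\mathbb F_p$-linearly independent elements $\lambda_1,\lambda_2\in H$. If $\sum_jX_jy^j\in B^H$, then
$$\sigma^j(\lambda_i)X_je=\lambda_ieX_j\qquad(i=1,2).$$
The rational function $\lambda_1/\lambda_2$ is not constant. For $j\neq0$ it is therefore not fixed by the substitution $t\mapsto q^jt$, which has infinite order. Lemma \ref{centralizer} gives $X_0\in K+Ke$, and $X_j\in Ke$ for $j\ne0$.

(2) Choose a subgroup $H'\supseteq H$ of index $p$ in $G$. The element $h'=\sum_{\gamma\in H'/H}\gamma(h)$ lies in $B^{H'}$, which equals $B^G$ by (1). So the sum in question is $ph'=0$.
\end{proof}

Let $\Lambda$ be the augmentation ideal of the group ring $\mathbb ZG$, and let $M=\Lambda\oplus\mathrm{Hom}_{\mathbb Z}(\Lambda,\mathbb Z)$. Then $M$ is a faithful $G$-lattice with $M^G=0$. Let $Q$ be the quantum torus with basis $\{x^\mu\mid\mu\in M\}$ and multiplication
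$$x^{(\alpha,\beta)}x^{(\alpha',\beta')}=q^{\beta(\alpha')}x^{(\alpha+\alpha',\beta+\beta')}.$$
The group $G$ acts on $Q$ by $\gamma(x^\mu)=x^{\gamma\mu}$.

\begin{theorem}\label{simple}
The algebra $R=Q\otimes_kB$ is simple, affine and Noetherian, and has finite global dimension. Under the diagonal action, every non-identity element of $G$ acts as an outer automorphism of $R$. The fixed ring $R^G$ is not affine, and is neither left nor right Noetherian.
\end{theorem}

\begin{proof}
The algebra $R$ is the $2\times2$ matrix ring over a quantum torus on the lattice $M\oplus\mathbb Z^2$. This torus is an iterated skew Laurent extension of $k$. Its monomials commute up to $q^{\omega(\mu,\nu)}$, where $\omega$ is a non-degenerate alternating integral form. Hence $1$ is its only central monomial, and it is simple by \cite[Proposition 1.3]{MP}. This proves the first assertion.

Suppose that $\gamma\in G$ acts as conjugation by a unit $U$. Then $Ux^\mu=x^{\gamma\mu}U$ for all $\mu\in M$. Let $F\subseteq M$ be the support of $U$ in the decomposition $R=\bigoplus_\mu x^\mu\otimes B$. Then $F+\mu=F+\gamma\mu$. Since $F$ is finite and non-empty, $\gamma\mu=\mu$ for all $\mu$, and so $\gamma$ is the identity.

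For $h=\sum_\mu x^\mu\otimes h_\mu\in R^G$ we have $\gamma(h_\mu)=h_{\gamma\mu}$. In particular $h_0\in B^G=E$. We claim that $h\mapsto h_0$ is an algebra homomorphism $R^G\to E$. Write $x^\mu x^{-\mu}=c_\mu\in k^\times$, so that $c_{\gamma\mu}=c_\mu$. For $h,h'\in R^G$,
$$(hh')_0=h_0h'_0+\sum_{\mu\ne0}c_\mu h_\mu h'_{-\mu}.$$
The stabilizer $H$ of any $\mu\ne0$ is a proper subgroup, and it fixes $c_\mu h_\mu h'_{-\mu}$. By Lemma \ref{traces}(2), the terms indexed by the orbit of $\mu$ add up to zero. This proves the claim. The homomorphism is surjective because $1\otimes E\subseteq R^G$. Now apply Lemma \ref{bad}.
\end{proof}

\section{Castelnuovo-Mumford regularity and degree bounds}

In this section $k$ has characteristic $p$, and $q\in k^\times$ is arbitrary. Let
$$P=k\langle x,y,u\rangle/(xy-yx,\ ux-qxu,\ uy-qyu),$$
with generators in degree $1$. This is a Noetherian domain with basis $\{x^iy^ju^l\}$. It has a balanced dualizing complex, and $\CM P=0$. Let $g$ be the automorphism of order $p$ given by
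$$g(x)=x+y,\qquad g(y)=y,\qquad g(u)=u.$$
The elements $\nu=x^p-xy^{p-1}$ and $u^2$ are normal and fixed by $g$. Let $\mathfrak c=P\nu+Pu^2$ and $\overline P=P/\mathfrak c$. Then $\overline P$ has the basis $\{x^iy^ju^l\mid i<p,\ l<2\}$.

Put $\xi=y^2+xu$ and $\varepsilon=yu$, so that $g(\xi)=\xi+\varepsilon$ and $g(\varepsilon)=\varepsilon$. Write $[n]=1+q^2+\dots+q^{2n-2}$. In $\overline P$ we have $\varepsilon^2=0$, $\varepsilon\xi=q^2\xi\varepsilon$, and for $n\geq1$,
\begin{equation}\label{powers}
\xi^n=y^{2n}+[n]\,xy^{2n-2}u,\qquad \xi^{n-1}\varepsilon=y^{2n-1}u.
\end{equation}
Hence the subalgebra $\overline A\subseteq\overline P$ generated by $\xi$ and $\varepsilon$ is $g$-stable and has the basis $\{\xi^n,\xi^n\varepsilon\mid n\geq0\}$. Let $A=A_q$ be the preimage of $\overline A$ in $P$. It is a connected graded domain on which $g$ acts with order $p$.

\begin{lemma}\label{Aq}
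(1) $A$ is Noetherian, and its Hilbert series does not depend on $q$.

(2) $A$ is generated by at most $8p+2$ elements of degree at most $2p+1$.

(3) $A$ has a balanced dualizing complex, and $\CM A\le p+1$.
\end{lemma}

\begin{proof}
On $\overline P/\overline Pu$ and on $\overline Pu$, multiplication by $\xi$ on either side agrees with multiplication by $y^2$ on that side. Hence $\overline P$ is a free left and right $k[\xi]$-module on the set
$$\Omega=\{x^iy^ju^l\mid i<p,\ j<2,\ l<2\}.$$
This set has $4p$ elements, all of degree at most $p+1$. Since $\mathfrak c\subseteq A$ and $1\in\Omega$, it generates $P$ as a left and as a right $A$-module.

(1) Let $J$ be a left ideal of $A$. Then $\mathfrak cJ\subseteq J\subseteq PJ$, and the outer terms are left ideals of $P$. So $\mathfrak cJ$ is finitely generated over $A$. Also $PJ/\mathfrak cJ$ is finitely generated over $\overline P$, hence is a Noetherian $k[\xi]$-module. Therefore $J$ is finitely generated. The same argument applies on the right. Finally $H_A=H_P-H_{\overline P}+H_{\overline A}$, and none of these three series depends on $q$.

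(2) As a left $A$-module, $\mathfrak c$ is generated by $\Omega\nu\cup\Omega u^2$. By induction on the degree, these elements together with $\xi$ and $\varepsilon$ generate $A$.

(3) The maps $A\to P$, $A\to\overline A$ and $k[\xi]\to\overline A$ satisfy the hypothesis of Theorem \ref{lc}(1). So the local cohomology over $A$ of a finitely generated graded module over $P$ or $\overline A$ vanishes in large degrees, and in cohomological degrees above $3$. Let $M$ be a finitely generated graded left $A$-module. In the exact sequence
$$0\longrightarrow M'\longrightarrow\mathfrak c\otimes_AM\longrightarrow M\longrightarrow M/\mathfrak cM\longrightarrow0,$$
the module $\mathfrak c\otimes_AM$ is finitely generated over $P$. The modules $M'$ and $M/\mathfrak cM$ are killed by $\mathfrak c$, so they are finitely generated over $\overline A$. The same holds for right modules. By Theorem \ref{lc}(2), $A$ has a balanced dualizing complex.

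A free $k[\xi]$-module on one generator of degree $i$ has regularity $i-1$. Hence $\CM\overline P\le p$ and $\CM\overline A=1$. The exact sequence
$$0\longrightarrow A\longrightarrow P\oplus\overline A\longrightarrow\overline P\longrightarrow0$$
now gives $\CM A\le p+1$.
\end{proof}

\begin{theorem}\label{graded}
If $q^2$ has finite order $\ell\geq2$, then every set of homogeneous generators of $A_q^g$ contains an element of degree $2\ell-2$. If $q$ is not a root of unity, then $A_q^g$ is not affine, and is neither left nor right Noetherian.
\end{theorem}

\begin{proof}
Let $F$ be the image of $A^g$ in $\overline A$. The element $y^{2n-1}u\in P$ is fixed by $g$, and it lies in $A$ by \eqref{powers}. So $\xi^{n-1}\varepsilon\in F$ for all $n\ge1$. On the other hand, \eqref{powers} gives
$$g(\xi^n)=\xi^n+[n]\,\xi^{n-1}\varepsilon\quad\text{in }\overline A.$$
Hence $F_{2n}=k\,\xi^{n-1}\varepsilon$ whenever $[n]\ne0$, and $F$ vanishes in odd degrees. The product of any two of the elements $\xi^{n-1}\varepsilon$ is zero. Thus, if $[1],\dots,[n]$ are all non-zero, then $F$ needs a generator of degree $2n$, and so does $A^g$.

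In the first case this applies to $n=\ell-1$. In the second case it applies to every $n$, so $A^g$ is not affine. A connected graded algebra which is Noetherian on one side is affine, and the last assertion follows.
\end{proof}

\section{Domains of finite global dimension}

We now prove the main result. Until Theorem \ref{main}, $k$ is any field of characteristic $p$, and $G$ is a finite group with an element $g$ of order $p$. The letter $q$ now denotes an indeterminate.

Let $\gamma_1=1,\gamma_2,\dots,\gamma_r$ represent the left cosets of $\langle g\rangle$ in $G$, and put
$$\mathcal O=k[q^{\pm1}][b_i,c_i,x_i\mid1\le i\le r].$$
For $\gamma\in G$ and $1\le i\le r$, write $\gamma\gamma_i=\gamma_jg^m$ with $m\in\mathbb F_p$, and set
\begin{equation}\label{action}
\gamma(q)=q,\qquad\gamma(b_i)=b_j,\qquad\gamma(c_i)=c_j,\qquad\gamma(x_i)=x_j+mb_jc_j.
\end{equation}
If also $\gamma'\gamma_j=\gamma_lg^{m'}$, then $\gamma'\gamma\gamma_i=\gamma_lg^{m'+m}$, so this defines an action of $G$. It is faithful, since $\gamma$ is determined by $\gamma(x_1)$. The element $v=\prod_ib_ic_i$ is invariant. Put
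$$C=\mathcal O[z]/(z^2-z+v),\qquad T=C[a^{\pm1};\tau],\qquad S=T[y^{\pm1};\sigma].$$
Here $\tau$ fixes $\mathcal O$ and $\tau(z)=1-z$, while $\sigma$ fixes $C$ and $\sigma(a)=qa$. We extend the action of $G$ to $S$ by letting it fix $z$, $a$ and $y$. Note that $\mathcal O$ is central in $S$.

\begin{lemma}\label{S}
$C$, $T$ and $S$ are affine Noetherian domains of finite global dimension.
\end{lemma}

\begin{proof}
The polynomial $z^2-z+v$ is linear in $b_1$ with coprime coefficients, so it is irreducible. At a singular point of its zero locus we would have $2z=1$ and $v=b_1\,\partial v/\partial b_1=0$. Then also $z^2=z$, which is impossible. So $C$ is a smooth affine domain. The assertions for $T$ and $S$ follow.
\end{proof}

Put $t=a^2$ and $Z=\mathcal O[t^{\pm1}]$. Then $Z$ is central in $T$, and $T$ is a free $Z$-module on $1,z,a,za$. Let $\Sigma=1+vZ$. Both $\Sigma$ and $\{v^i\mid i\geq0\}$ are stable under $\sigma$ and $G$. The localizations $T_\Sigma$, $T[v^{-1}]$, $S_\Sigma$ and $S[v^{-1}]$ are regarded as subrings of the domain $D[y^{\pm1};\sigma]$, where $D=T\otimes_Z\mathrm{Frac}(Z)$. A maximal ideal of $Z$ either does not contain $v$ or is disjoint from $\Sigma$. Hence local properties of $Z$-modules can be checked in these two localizations.

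Define
$$n=z^3a,\qquad f=\sum_{i=1}^r\frac{(b_i+tc_i)x_i}{b_ic_i},\qquad w=1+fn.$$
Then $vf\in Z$. Since $z\tau(z)=v$, we have $n^2=v^3t$. Therefore
\begin{equation}\label{inverse}
w(1-fn)=(1-fn)w=d,\qquad\text{where}\quad d=1-f^2v^3t\in\Sigma.
\end{equation}
So $w\in v^{-1}T$, and $w$ is a unit of $T_\Sigma[v^{-1}]$. Our domain is
$$R=S[v^{-1}]\cap wS_\Sigma w^{-1}.$$
It contains $Z$, because $Z$ commutes with $w$.

\begin{lemma}\label{morita}
$R$ is Morita equivalent to $S$. It is an affine Noetherian domain of finite global dimension.
\end{lemma}

\begin{proof}
Consider the right $T$-module $I=T[v^{-1}]\cap wT_\Sigma$. Localization commutes with finite intersections, and $w$ is a unit of $T_\Sigma[v^{-1}]$. Hence
$$I[v^{-1}]=T[v^{-1}],\qquad I_\Sigma=wT_\Sigma.$$
It follows that $I\subseteq v^{-1}T$, so $I$ is finitely generated. It also follows that $I$ is free of rank one over $T$, locally on $\mathrm{Spec}\,Z$. Thus $I$ is a progenerator over $T$, and $I\otimes_TS=\bigoplus_jIy^j$ is a progenerator over $S$.

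We have $\mathrm{End}_S(I\otimes_TS)=\bigoplus_j\mathrm{Hom}_T(I,Iy^j)$. Since $I\otimes_Z\mathrm{Frac}(Z)=D$, the $T$-homomorphisms $I\to Iy^j$ are the left multiplications by the elements $hy^j$ with $h\in D$ and $h\sigma^j(I)\subseteq I$. In the two localizations, this inclusion reads
$$h\in T[v^{-1}]\qquad\text{and}\qquad h\in wT_\Sigma\,\sigma^j(w)^{-1}.$$
These conditions say exactly that $hy^j\in R$. Both rings in the definition of $R$ are graded by the $y$-degree, so $R\cong\mathrm{End}_S(I\otimes_TS)$. By Lemma \ref{S}, $R$ is Noetherian of finite global dimension. It is a domain because it lies in $D[y^{\pm1};\sigma]$.

It remains to show that $R$ is affine. Let $R_j=R\cap Dy^j$. As a left $Z$-module, $R_j\cong\mathrm{Hom}_T(\sigma^j(I),I)$ is finitely generated, and
\begin{equation}\label{local}
R_j[v^{-1}]=T[v^{-1}]y^j,\qquad(R_j)_\Sigma=wT_\Sigma y^jw^{-1}.
\end{equation}
Hence the inclusion $R_iR_j\subseteq R_{i+j}$ becomes an equality in both localizations, and so is an equality. Therefore $R$ is generated by $Z$ together with finite sets of $Z$-module generators of $R_0$, $R_1$ and $R_{-1}$.
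\end{proof}

\begin{lemma}\label{cocycle}
Let $\gamma\in G$. Then $\lambda_\gamma=\gamma(f)-f$ lies in $Z$, and $u_\gamma=w^{-1}\gamma(w)$ is a unit of $T_\Sigma$ with
$$u_\gamma\equiv1+\lambda_\gamma n\pmod{vT_\Sigma}.$$
Consequently $R$ is stable under $G$, and $G$ acts faithfully on it.
\end{lemma}

\begin{proof}
Write $\gamma\gamma_i=\gamma_{j(i)}g^{m_i}$. By \eqref{action},
\begin{equation}\label{lambda}
\lambda_\gamma=\sum_{i=1}^rm_i\,(b_{j(i)}+tc_{j(i)})\in Z.
\end{equation}
Since $\gamma$ fixes $n$, equation \eqref{inverse} gives
$$u_\gamma=d^{-1}(1-fn)(1+fn+\lambda_\gamma n)=1+d^{-1}\lambda_\gamma(n-fv^3t).$$
As $fv^3\in vZ$ and $d\in\Sigma$, this lies in $T_\Sigma$ and satisfies the congruence. Its inverse is $\gamma(u_{\gamma^{-1}})$, which also lies in $T_\Sigma$. Hence
$$\gamma(wS_\Sigma w^{-1})=wu_\gamma S_\Sigma u_\gamma^{-1}w^{-1}=wS_\Sigma w^{-1},$$
and $\gamma(R)=R$. The action is faithful because $\mathcal O\subseteq R$.
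\end{proof}

Next we construct the factor ring of $R$ which detects the invariants. Let $\mathfrak b\subseteq\mathcal O$ be the ideal generated by all the $b_i$, $c_i$ and $x_i$. Let $\mathfrak a\subseteq\mathfrak b$ be the ideal generated by $(b_1,c_1)^2$, by $x_1$, and by the $b_i,c_i,x_i$ with $i\geq2$. Then $v\in\mathfrak a$, and $\mathcal O/\mathfrak a$ is a free $k[q^{\pm1}]$-module on $1,b_1,c_1$.

The element $g$ fixes $b_1$ and $c_1$, sends $x_1$ to $x_1+b_1c_1$, and permutes the cosets $\gamma_i\langle g\rangle$ with $i\geq2$. So $g$ preserves $\mathfrak a$ and acts trivially on $S/\mathfrak aS$. Also, by \eqref{lambda},
\begin{equation}\label{lambdag}
\lambda_g\equiv b_1+tc_1\pmod{\mathfrak aZ}.
\end{equation}

Let $K=k[q^{\pm1},t^{\pm1}]$. Since $z^2=z$ modulo $\mathfrak b$, there is a $K$-algebra homomorphism
$$T/\mathfrak bT\longrightarrow M_2(K),\qquad z\mapsto e_{11},\quad a\mapsto e_{12}+te_{21}.$$
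It sends the basis $1,z,a,za$ to a basis, so it is an isomorphism. It sends $n$ to $e=e_{12}$. The automorphism of $M_2(K)$ induced by $\sigma$ satisfies $\sigma(t)=q^2t$ and $\sigma(e)=qe$. Thus $S/\mathfrak bS$ is an algebra $B$ of the form \eqref{BE}; let $E$ be the corresponding subalgebra.

Since $\Sigma\subseteq1+\mathfrak aZ$, we have $S_\Sigma/\mathfrak aS_\Sigma=S/\mathfrak aS$ and $S_\Sigma/\mathfrak bS_\Sigma=B$. We obtain an algebra homomorphism
$$\pi:R\longrightarrow B,\qquad\pi(h)=w^{-1}hw+\mathfrak bS_\Sigma.$$

\begin{proposition}\label{image}
$\pi(R)=B$ and $\pi(R^G)=E$.
\end{proposition}

\begin{proof}
Let $h\in T$ and $j\in\mathbb Z$. By \eqref{local}, there is $s\in\Sigma$ with $swhy^jw^{-1}\in R$. The image of this element under $\pi$ is the class of $hy^j$. So $\pi$ is surjective.

Now let $h\in R^G$. Since $g(h)=h$ and $g(w)=wu_g$, we have
$$w^{-1}hw=u_g\cdot g(w^{-1}hw)\cdot u_g^{-1}.$$
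Write the image of $w^{-1}hw$ in $S/\mathfrak aS$ as $\sum_jY_jy^j$, with $Y_j\in T/\mathfrak aT$. Since $g$ acts trivially on $S/\mathfrak aS$, this image commutes with the image of $u_g$. By Lemma \ref{cocycle} and \eqref{lambdag}, it therefore commutes with $(b_1+tc_1)n$. We have $\sigma^j(n)=q^jn$ and $\sigma^j(tn)=q^{3j}tn$, so for each $j$,
$$b_1\,(q^jY_jn-nY_j)+c_1t\,(q^{3j}Y_jn-nY_j)=0\quad\text{in }T/\mathfrak aT.$$
Let $X_j\in M_2(K)$ be the image of $Y_j$ modulo $\mathfrak b$, so that $\pi(h)=\sum_jX_jy^j$. Since $T$ is free over $\mathcal O$, the $T/\mathfrak bT$-module $\mathfrak bT/\mathfrak aT$ is free on $b_1,c_1$. Hence
$$q^jX_je=eX_j,\qquad q^{3j}X_je=eX_j.$$
By Lemma \ref{centralizer}, $X_0\in K+Ke$, and $X_j\in Ke$ for $j\ne0$. Thus $\pi(R^G)\subseteq E$.

For the other inclusion, note first that $q^{\pm1},t^{\pm1}\in R^G$, so $K\subseteq\pi(R^G)$. The element $ny^j\in S$ is fixed by $G$. Put $f_j=q^j\sigma^j(f)\in v^{-1}Z$. Then
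\begin{align*}
w^{-1}(ny^j)w&=d^{-1}(1-fn)\,n\,(1+f_jn)\,y^j\\
&=d^{-1}\bigl(n+(f_j-f)v^3t-ff_jv^3t\,n\bigr)y^j.
\end{align*}
Both $(f_j-f)v^3$ and $ff_jv^3$ lie in $vZ$. So this element lies in $S_\Sigma$ and is congruent to $ny^j$ modulo $v$. Therefore $ny^j\in R^G$ and $\pi(ny^j)=ey^j$ for every $j\in\mathbb Z$. Hence $E\subseteq\pi(R^G)$.
\end{proof}

\begin{theorem}\label{main}
Let $k$ be a field and $G$ a finite group. Then the following are equivalent:

(1) $|G|$ is invertible in $k$.

(2) For every action of $G$ on an affine Noetherian $k$-algebra $R$, the fixed ring $R^G$ is affine and Noetherian.

(3) For every faithful action of $G$ on an affine Noetherian $k$-domain $R$ of finite global dimension, $R^G$ is affine.

(4) For every action as in (3), $R^G$ satisfies the ascending chain condition on two-sided ideals.

If (1) fails, then a single action violates both (3) and (4), and for this action $R$ is not finitely generated as a left or right $R^G$-module.
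\end{theorem}

\begin{proof}
(1) $\Rightarrow$ (2) is Theorem \ref{ms}, and (2) clearly implies (3) and (4).

Suppose that (1) fails. Then $k$ has characteristic $p$, and $G$ has an element of order $p$. By Lemmas \ref{morita} and \ref{cocycle}, the algebra $R$ constructed above is an affine Noetherian domain of finite global dimension on which $G$ acts faithfully. By Proposition \ref{image}, $E$ is a factor ring of $R^G$. So (3) and (4) fail, by Lemma \ref{bad}. If $R$ were finitely generated over $R^G$ on one side, then $B=\pi(R)$ would be finitely generated over $E=\pi(R^G)$ on that side, which also contradicts Lemma \ref{bad}.
\end{proof}

\begin{remark}
By Lemma \ref{morita}, $R$ has every Morita invariant property of $S$, which is obtained from a smooth commutative domain by two skew Laurent extensions. So no Morita invariant hypothesis satisfied by all such extensions can replace condition (1). The algebras in Theorems \ref{simple} and \ref{main} are not connected graded, and Theorem \ref{graded} does not assert finite global dimension. We do not know whether Noether's theorem holds for modular actions of finite groups on connected graded AS-regular algebras.
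\end{remark}

\end{document}
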